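# OPTIMAL RATES FOR COUPLING ANY SET OF LÉVY STOCHASTIC AREAS

Claude

*Autonomous unpublished manuscript*

The best possible coupling-time tail is found for co-adapted couplings of $n$-dimensional Brownian motion together with an arbitrary set of its Lévy stochastic areas. The answer depends on a combinatorial depth $d$. It is $t^{-1/2}(\log t)^{1-2^{-d}}(\log\log t)^{2^{-d}}$ when $d$ is finite, and is given by an integral test when $d$ is infinite. The results extend to all step-two Carnot groups, except that the exact exponent for $1\le d<\infty$ requires a regularity condition. An example shows that this condition cannot be dropped.

**1. Introduction.** A coupling of two Brownian motions is *co-adapted* if both are Brownian motions in one filtration. Kendall [10] proved that such a coupling can bring together, at a finite time $T$, two $n$-dimensional Brownian motions and all their Lévy stochastic areas. The subject of this paper is how fast $\mathbb P[T>t]$ can be made to decay, and how this depends on which areas are to be coupled.

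The planar case of Kendall's theorem is due to Ben Arous, Cranston and Kendall [4]. Kendall [11] later obtained asymptotics for the coupling times of particular planar strategies. Banerjee and Kendall [3] obtained power-law tails when polynomial Stratonovich integrals of planar Brownian motion are adjoined. In the opposite direction, Banerjee, Gordina and Mariano [1] observed that no Markovian coupling of the planar area has a tail lighter than $t^{-1/2}$, as had been shown for the Kolmogorov diffusion in [2]. Bonnefont and Juillet [7] found related obstructions to keeping the two processes close.

Much more is known if the co-adapted constraint is removed. The order of the total variation distance is then attained in the plane [1, 12], and Bénéfice [5] obtains the tail $O(t^{-1/2})$ for every family of areas.

For co-adapted couplings the family matters. Regard the chosen areas as the edges of a graph on $\{1,\dots,n\}$ without isolated vertices. In rounds $0,1,2,\dots$, delete all vertices of degree at most one, together with their edges. The *height* of a vertex or edge is the round in which it is deleted, or $\infty$ if it survives. Let $d$ be the greatest height of a coordinate in which the two starting points differ. We prove the following.

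- If $d<\infty$, the tail
$$\frac{(\log t)^{1-2^{-d}}(\log\log t)^{2^{-d}}}{\sqrt t}$$
can be attained up to a constant, and no tail of smaller order can.
- If $d=\infty$, a tail $\varphi(t)$ satisfying a mild monotonicity condition can be attained exactly when $\int^\infty t^{-3/2}\varphi(t)^{-1}dt<\infty$.

The full set of areas treated in [10] gives the two ends of this scale: $d=0$ for $n=2$ and $d=\infty$ for $n\ge3$. Trees give every value in between. For instance, three-dimensional Brownian motion with two of its three areas has optimal tail $\sqrt{\log t\,\log\log t/t}$ from generic starting points. We work throughout with arbitrary linear combinations of areas, for which pruning is replaced by an algebraic procedure.

The logarithms arise as follows. Excursions of the distance between the Brownian motions create differences of area. Removing these quickly requires further separation of the Brownian motions, which makes excursions of its own. On a tree this feedback can be passed outwards to the leaves, while on a cycle it cannot.

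The reflection, synchronous, mixed and rotation controls used below come from [4, 10, 11]. Moving one coordinate at a time also appears in [3, 5]. The lower bounds use a classical Hardy-space argument for planar Brownian motion (see Burkholder [8]).

Section 2 sets out the stochastic calculus and defines depth. Section 3 prepares two planar constructions. Section 4 states the main theorem and builds the couplings, and Section 5 proves the lower bounds. Section 6 gives the irregular example and the question which remains open.

**2. Control, cost and depth.** Let $\omega:\mathbb R^n\times\mathbb R^n\to\mathbb R^r$ be an antisymmetric bilinear map whose values span $\mathbb R^r$, and write $\omega_u=\omega(u,\cdot)$. The process to be coupled is $(B,S^B)$, where $dS^B=\frac12\omega(B,dB)$. Every Brownian motion on a step-two Carnot group has this form. The vectors $u$ with $\omega_u=0$ split off as a Euclidean factor which can be coupled by reflection, so we suppose that $\omega_u\neq0$ for $u\ne0$.

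The notation $\lesssim$ hides a constant. In asymptotic statements the constant may depend on the starting points and the coupling. A star denotes the supremum over time of the norm of a process.

For a co-adapted coupling $(A,B)$ we have $dA\,dB^T=J\,dt$, where the *control* $J$ is predictable and has operator norm at most $1$. A prescribed control is realized by $dA=J\,dB+(I-JJ^T)^{1/2}dC$, with $C$ an independent Brownian motion. Set
$$X=A-B,\qquad Y=\tfrac12(A+B),\qquad Z=S^A-S^B+\tfrac12\omega(A,B).$$
Thus $Z$ is the invariant difference of areas of [4, 10]. Write $(x,z)\ne(0,0)$ for the initial value of $(X,Z)$. Let $T$ be its first zero, after which we take $J=I$. With $\Lambda=2I-J-J^T$ and $K=\frac12(J-J^T)$, Itô's formula gives
$$dX\,dX^T=\Lambda\,dt,\qquad dX\,dY^T=K\,dt,\qquad dZ=\omega(X,dY)+\omega(K)\,dt,\tag{1}$$
where $\omega(K)=\sum_{i<j}K_{ij}\omega(e_i,e_j)$. Note that $dY=dB+\frac12dX$. Put
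$$\nu=\frac{X}{|X|}\mathbf 1_{X\neq0},\qquad \kappa=\operatorname{tr}\Lambda-\nu^T\Lambda\nu,\qquad Q_t=\int_0^t|X|^2ds.$$

LEMMA 1. *There is a continuous increasing process $L$, the* cost, *such that $|X|=|x|+\int\nu\cdot dX+L$. Moreover, for almost all times,*
$$\kappa\,dt\le2|X|\,dL,\qquad |\omega(K)|^2\lesssim\kappa\le4n,\qquad |\omega(X,dX)|^2\lesssim|X|^2\kappa\,dt.\tag{2}$$

PROOF. Apply Itô's formula to $(|X|^2+\varepsilon)^{1/2}$ and let $\varepsilon\to0$. This gives the decomposition, with $dL=\kappa\,dt/(2|X|)$ off $\{X=0\}$. On $\{X=0\}$ the occupation formula gives $\Lambda=0$ for almost all times.

Since $J$ is a contraction, $|Ju-u|^2$ and $|J^Tu-u|^2$ are at most $u^T\Lambda u$. Hence so is $|Ku|^2$. Summing over an orthonormal basis of $\nu^\perp$ and using antisymmetry gives $\sum_{i<j}K_{ij}^2\le\kappa$. The last bound follows from $\omega(X,\nu)=0$. □

Two elementary estimates will be used repeatedly. First, let $M$ be a continuous local martingale from $0$ whose quadratic variation is $\lesssim Q$. Stopping when $Q$ reaches $R^4$ gives
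$$\mathbb P[M^*>R^2]\lesssim\mathbb E\min\{1,Q_\infty/R^4\}.\tag{3}$$
Second, once $|X|\ge R$, Doob's inequality shows that with probability at least $\frac12$ it stays above $R/2$ for time $R^2/(32n)$. So for some $c>0$,
$$\mathbb P[|X_t|\ge R\text{ for some }t]\le2\,\mathbb P[T\ge cR^2,\ Q_\infty\ge cR^4].\tag{4}$$

DEFINITION 2. Set $E_{-1}=0$ and $F_{-1}=0$. For $h\ge0$ set
$$E_h=\operatorname{span}\{u:\ \omega_u\bmod F_{h-1}\text{ has rank at most }1\},\qquad F_h=\operatorname{span}\omega(E_h,\mathbb R^n).$$
These are increasing sequences of subspaces. The *depth* $d$ of $(x,z)$ is the least $h$ with $x\in E_h$ and $z\in F_h$. If there is none, $d=\infty$.

Identify quotient spaces with orthogonal complements, and let $X^h$ be the projection of $X$ onto $E_{h-1}^\perp$. Then $(X^h,Z\bmod F_{h-1})$ is again a system of the form (1), for the quotient of $\omega$. Its cost is written $L^h$.

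Let $s_h(u)$ be the second largest singular value of $\omega_u\bmod F_{h-1}$, taken as $0$ if the rank is at most $1$. It depends only on $u^h$, and its zero set lies in $E_h=\{u^{h+1}=0\}$.

Łojasiewicz's inequality [6, Corollary 2.6.7] states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|^p\lesssim|f|$ for some $p$. By homogeneity there is therefore $p\ge1$ with
$$s_h(u)\,|u^h|^{p-1}\gtrsim|u^{h+1}|^p\qquad\text{for all }h\text{ and }u.\tag{5}$$
Call $\omega$ *regular* if (5) holds with $p=1$.

A graph $\Gamma$ on $\{1,\dots,n\}$ defines the form $\omega(u,v)=(u_iv_j-u_jv_i)_{ij\in\Gamma}$. The corresponding groups are those of Dani and Mainkar [9].

LEMMA 3. *The form of a graph is regular. The depth is the greatest height of a coordinate in which the starting points differ.*

PROOF. We show by induction that $E_h$ and $F_h$ are spanned by the vertices and edges of height at most $h$. Modulo $F_{h-1}$, the form is that of the graph $\Gamma_h$ present at the start of round $h$. A vertex of degree at most one in $\Gamma_h$ has rank at most one, and so lies in $E_h$.

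If $i$ has two neighbours $j,k$ in $\Gamma_h$, consider the submatrix of $\omega_u$ with rows $ij,ik$ and columns $j,k$. It is diagonal with entries $\pm u_i$, so $s_h(u)\ge|u_i|$. This completes the induction and gives (5) with $p=1$.

Finally, no edge is higher than its endpoints, and $z_{ij}$ is the plain difference of areas when $x_i=x_j=0$. □

**3. The planar case.** When $n=2$, the control $J=\operatorname{diag}(1-\sigma^2/2,1)$ keeps $X$ of the form $(U,0)$. Writing $\zeta$ for $Z$, we obtain
$$dU=\sigma\,dW,\qquad d\zeta=U\,dW',\qquad 0\le\sigma\le2,\tag{6}$$
where $W,W'$ are independent Brownian motions. Reflection is $\sigma=2$. A *slow move* holds $\sigma\in(0,1]$ fixed until $\zeta$ hits $0$.

LEMMA 4. *The duration $\tau$ of a slow move from $(x,z)$ satisfies*
$$\mathbb P[\tau>t]\lesssim\frac{|z|}{|x|\sqrt t+\sigma t},\qquad \mathbb P[\sqrt{Q_\tau}>y]\le\frac{|z|}y,\qquad \mathbb E|U_\tau-x|^{3/2}\lesssim(\sigma|z|)^{3/4}.$$

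PROOF. Given $W$, the process $\zeta$ is a Brownian motion run with clock $Q$. This gives the second bound, and also $\mathbb P[\tau>t]\le|z|\,\mathbb EQ_t^{-1/2}$.

Now $Q_t$ has the law of $\sigma^2t^2((a+\overline W)^2+V)$, where $a=x/(\sigma\sqrt t)$, $\overline W=\int_0^1W\,ds$ and $V=\int_0^1(W-\overline W)^2ds$. Being a Gaussian quadratic form of infinite rank, $V$ has all negative moments. The first bound follows from
$$\frac{1+|a|}{\sqrt{(a+\overline W)^2+V}}\le1+\frac{1+|\overline W|}{\sqrt V}.$$
It implies $\mathbb E\tau^{3/4}\lesssim(|z|/\sigma)^{3/4}$. The third bound then follows from the Burkholder–Davis–Gundy (BDG) inequality. □

Write $\ell_1(R)=\log(16+R)$ and $\ell_2=\log\ell_1$, so that $1\le\ell_2\le\ell_1$.

PROPOSITION 5. *The system (6) can be brought from $(x,0)$ to $(0,0)$ at a time $T$ such that, for all $R>0$,*
$$\mathbb P[\sqrt T>R]\lesssim\frac{|x|}R\,\ell_2\Big(\frac R{|x|}\Big),\qquad \mathbb E\min\{1,Q_T/R^4\}\lesssim\frac{|x|}R.$$

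PROOF. By scaling take $|x|=1$. Cycle $i\ge1$ starts at $(x_i,0)$, with $x_1=x$. It uses reflection until $|U-x_i|=|x_i|/2$, and then a slow move with $\sigma_i=i^{-4}$. Let $T_i$ and $Q^{(i)}$ be its contributions to $T$ and $Q$.

Condition on the start of the cycle. The reflection has mean duration $\lesssim x_i^2$ and ends with $\mathbb E|\zeta|\lesssim x_i^2$. By Lemma 4, $x_{i+1}=(1\pm\frac12)x_i+\eta_i$ with equally likely signs, and
$$\begin{gathered}\mathbb E|\eta_i|^{3/2}\lesssim(i^{-2}|x_i|)^{3/2},\qquad \mathbb P\big[\sqrt{Q^{(i)}}>y\big]\lesssim x_i^2/y,\\ \mathbb P[T_i>t]\lesssim\min\{1,\ |x_i|/\sqrt t,\ x_i^2/(\sigma_it)\}.\end{gathered}\tag{7}$$
Since $\frac12(\sqrt{1/2}+\sqrt{3/2})<0.97$, it follows that, unconditionally,
$$\mathbb E|x_i|\lesssim1,\qquad \mathbb E|x_i|^{1/2}\lesssim0.98^i.\tag{8}$$

The function $\psi(y)=\sqrt{1+y}-1$ is concave and Lipschitz, and $\psi(y)-\frac12\psi(y/2)-\frac12\psi(3y/2)\ge c>0$ for $y\ge1$. Hence
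$$\mathbb E\psi(|x_{i+1}|/R)\le\mathbb E\psi(|x_i|/R)-c\,\mathbb P[|x_i|\ge R]+Ci^{-2}/R.$$
Summation gives $\sum_i\mathbb P[|x_i|\ge R]\lesssim1/R$. So for continuous increasing $w$ with $w(0)=0$,
$$\sum_i\mathbb Ew(|x_i|)\lesssim\int_0^\infty\frac{dw(y)}y.\tag{9}$$
Taking $w(y)=\min\{1,y^2/R^2\}$ and using (7) proves the bound for $Q_T$.

For $t\ge2$ let $k=\lceil C\log t\rceil$. If $i\le k$, then (7) gives $\mathbb E\min\{1,T_i/t\}\lesssim\mathbb Ew(|x_i|)$, where now
$$w(y)=\min\{1,\ y/\sqrt t,\ (y^2/(\sigma_kt))^{3/4}\}.$$
The integral in (9) is $t^{-1/2}(3+\frac32\log\sigma_k^{-1})\lesssim t^{-1/2}\ell_2(t)$. By (7) and (8), the terms with $i>k$ sum to $O(0.98^k)$, which is $O(t^{-1/2})$ for large $C$. Since $\mathbb P[T>t]\le\sum_i\mathbb E\min\{1,T_i/t\}$, the bound for $T=\sum T_i$ follows. Finally $x_i\to0$ by (8), so $(U,\zeta)$ vanishes at $T$ by continuity. □

**4. The $n$-dimensional case.** For $0<\theta\le1$ put $f_\theta=\ell_1^{1-\theta}\ell_2^{\theta}$.

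THEOREM 6. *Let the starting points be distinct, with depth $d$, and let $p$ satisfy (5).*

(i) *If $d<\infty$, some co-adapted coupling has $\mathbb P[T>t]=O(f_\theta(t)/\sqrt t)$ with $\theta=2^{-d}$.*

(ii) *If $d<\infty$, no co-adapted coupling has $\mathbb P[T>t]=o(f_\theta(t)/\sqrt t)$ with $\theta=(1-\frac1{2p})^d$.*

(iii) *Let $d=\infty$, and let $\varphi:[1,\infty)\to(0,\infty)$ be such that $t^\beta\varphi(t)$ is nonincreasing for some $\beta>0$. Some co-adapted coupling has $\mathbb P[T>t]=O(\varphi(t))$ if and only if*
$$\int_1^\infty\frac{dt}{t^{3/2}\varphi(t)}<\infty.\tag{10}$$

Parts (i) and (ii) match when $d=0$ or $\omega$ is regular. Lemma 3 therefore gives the classification described in the introduction.

COROLLARY 7. *Consider the set of stochastic areas indexed by a graph without isolated vertices. Let $d$ be the greatest height of a coordinate in which the starting points differ. If $d<\infty$, the optimal order of the tail is $t^{-1/2}(\log t)^{1-2^{-d}}(\log\log t)^{2^{-d}}$. If $d=\infty$, the attainable tails are given by Theorem 6(iii).*

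We begin with finite depth. Call functions of the form $\ell_1^a\ell_2^b$ *logarithmic*. For a nonnegative random variable $\xi$, write $\xi\in\mathcal T(m)$ if $\mathbb P[\xi>R]=O(m(R)/R)$ as $R\to\infty$. For logarithmic $m$ this class is closed under finite sums. If $g$ is also logarithmic and $\Theta\ge0$, then
$$\xi\in\mathcal T(m),\quad \mathbb E[\Theta^{3/2}\mid\xi]\lesssim1\quad\Longrightarrow\quad \xi g(\xi)\Theta\in\mathcal T(mg).\tag{11}$$
Indeed, on $\{R^{1/4}\le\xi\le R^2\}$ we have $g(\xi)\asymp g(R)$. Markov's inequality bounds this part of the tail at $R$ by a multiple of
$$\mathbb E\min\{1,(\xi g(R)/R)^{3/2}\}\lesssim m(R)g(R)/R.$$
The rest contributes at most $R^{-9/8+o(1)}$.

Let $u$ be a unit vector such that $\omega_u\bmod F_{h-1}$ has rank at most one. Since $\omega_uu=0$, we can write $\omega_u(y)=(w\cdot y)v_u+\omega'(y)$. Here $w\perp u$ is a unit vector, $v_u\in F_h$, and $\omega'$ takes values in $F_{h-1}$. The control $J=I-\frac12\sigma^2uu^T$ has $K=0$ and moves $X$ only along $u$. If $X=Uu$ and $d\zeta=U\,w\cdot dB$, then $(U,\zeta)$ solves (6) and
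$$dZ=v_u\,d\zeta+U\omega'(dB).\tag{12}$$
Fix a finite set $\mathcal U_h$ of such vectors spanning $E_h$. The corresponding $v_u$ span $F_h$ modulo $F_{h-1}$.

LEMMA 8. *Suppose that at a stopping time $X=0$, $Z\in F_h$ and $|Z|^{1/2}\in\mathcal T(m)$, with $m$ logarithmic. In each of the following cases, one can arrange after a further time $T'$ that $X=0$, $Z\in F_{h-1}$ and $|Z|^{1/2}\in\mathcal T(m')$.*

(a) *Let $\varepsilon\le1$ be logarithmic, and suppose that $m'=\ell_1\varepsilon m$ is at least $m$ and has positive exponent of $\ell_1$. Then $\sqrt{T'}\in\mathcal T(m/\varepsilon+m'\ell_2)$.*

(b) *Let $m=m'=1$ and suppose that $\mathbb E|Z\bmod F_{h-1}|^{1/2}<\infty$. Then $\sqrt{T'}\in\mathcal T(\ell_2)$.*

PROOF. Write $Z\equiv\sum_{u\in\mathcal U_h}\lambda_uv_u$ modulo $F_{h-1}$, with coefficients linear in $Z\bmod F_{h-1}$. For each $u$ in turn, make a slow move from $(U,\zeta)=(0,\lambda_u)$ and then apply Proposition 5. By (12), this changes $Z$ by $-\lambda_uv_u$ plus an $F_{h-1}$-valued martingale to which (3) applies. Put $\xi=|\lambda_u|^{1/2}$.

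In case (a), use $\sigma=\varepsilon(\xi)^2$. Lemma 4 and (11) give
$$\sqrt\tau\in\mathcal T(m/\varepsilon),\qquad Q_\tau^{1/4}\in\mathcal T(m),\qquad |U_\tau|\in\mathcal T(\varepsilon m).$$
Integrating the last tail gives $\mathbb E\min\{R,1+|U_\tau|\}\lesssim m'(R)$. In case (b), use $\sigma=1$. All three variables then have finite mean, so the same estimate holds with $m'=1$.

In Proposition 5 started from $U_\tau$, the two bounded quantities are $\lesssim\min\{1,(1+|U_\tau|)/R\}$ multiplied by $\ell_2(R)$ and by $1$, respectively. Take expectations and apply (3). □

PROOF OF THEOREM 6(i). Write $x=\sum_{u\in\mathcal U_d}x_uu$, and remove the terms in turn by Proposition 5. This takes a time $T_0$ with $\sqrt{T_0}\in\mathcal T(\ell_2)$.

While one term is being removed, the others have a constant sum $x'\in E_d$. They add $\omega(x',\Delta Y)\in F_d$ to $Z$, and $\mathbb E|\Delta Y|^{1/2}\lesssim\mathbb ET_0^{1/4}<\infty$. By (12) and (3), the remaining change in $Z$ lies in $F_{d-1}$, and the square root of its norm lies in $\mathcal T(1)$. So Lemma 8(b) applies with $h=d$.

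Now put $f=f_\theta$, $G=\ell_1/f=(\ell_1/\ell_2)^{2^{-d}}$ and $m_h=G^{2^{d-h}-1}$. Then
$$m_d=1,\qquad m_h=Gm_{h+1}^2,\qquad m_h\ell_2\le m_0\ell_2=f.$$
For $h=d-1,\dots,0$, apply Lemma 8(a) with $m=m_{h+1}$ and $\varepsilon=m/f$, so that $m'=m_h$. Each stage has $\sqrt{T'}\in\mathcal T(f)$. At the end $X=0$ and $Z\in F_{-1}=0$. □

For part (iii), define
$$t_l=\inf\{t\ge1:\varphi(t)\le2^{-l}\},\qquad g_l=2^l/\sqrt{t_l}.\tag{13}$$
For almost all $t\geq1$, the sum $\sum_{l\ge0}2^l\mathbf 1_{t\ge t_l}$ lies between $1/\varphi(t)-1$ and $2/\varphi(t)$. So (10) is equivalent to $\sum g_l<\infty$.

PROOF OF SUFFICIENCY IN THEOREM 6(iii). Every $\omega$ is a linear image of $uv^T-vu^T$. After lifting $z$ we may assume that $\omega$ is this form, so that $Z$ is an antisymmetric matrix and $\omega(K)=K$. We use two moves.

*Reflection.* From $X=x'$, use $J=I-2\nu\nu^T$ until $X=0$. Then $K=0$ and $|X|$ is a Brownian motion of rate $4$. Let $\varrho$ be the duration and $\Delta Z$ the change in $Z$. The event $Q_\varrho>R^4$ requires $X^*>R$ or $\varrho>R^2$, so (3) gives
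$$\mathbb P[\varrho>t]\lesssim|x'|/\sqrt t,\qquad \mathbb P[|\Delta Z|>y]\lesssim|x'|/\sqrt y.\tag{14}$$

*Rotation.* From $(0,z')$, use $J=\exp(-\delta z'/s)$ for a time $s\ge|z'|$. The total drift of $Z$ is $-\delta z'+O(\delta^3|z'|)$. Its martingale part has second moment $O(\delta^2|z'|^2)$. For a fixed small $\delta$ we therefore have
$$\mathbb E|Z_s|^2\le(1-\delta)|z'|^2,\qquad \mathbb E|X_s|\lesssim|z'|/\sqrt s.\tag{15}$$

Let $\chi(y)=\min\{y^{5/8},y^{3/8}\}$ and $\chi_l(y)=\chi(y/4^l)$. Put $\Psi=\sum_{l\ge l_0}2^lg_l\chi_l$. For large $l_0$ we have $\Psi(y)\le\sqrt y$. First reflect, arriving at $(0,z_0)$. From $(0,z_i)$, rotate for time $s_i=|z_i|^2/\Psi(|z_i|)^2\ge|z_i|$ and then reflect, arriving at $(0,z_{i+1})$.

The function $\chi$ is concave, hence subadditive. Also $\chi(\lambda y)\le\lambda^{3/8}\chi(y)$ for $\lambda\le1$, and $\int y^{-1/2}d\chi(y)<\infty$. So (14), (15) and Jensen's inequality give $\mathbb E\chi_l(|z_0|)\lesssim2^{-l}$ and
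$$\mathbb E\chi_l(|z_{i+1}|)\le q\,\mathbb E\chi_l(|z_i|)+C2^{-l}\,\mathbb E\Psi(|z_i|),\tag{16}$$
where $q<1$ and $C$ depend only on $n$.

Choose $l_0$ with $q+C\sum_{l\ge l_0}g_l<1$. Multiplying (16) by $2^lg_l$ and summing over $l\ge l_0$ shows that $\mathbb E\Psi(|z_i|)$ decays geometrically. Thus $z_i\to0$, and (16) now yields $\sum_i\mathbb E\chi_l(|z_i|)\lesssim2^{-l}$.

For $l\ge l_0$, the bound $\Psi\ge2^lg_l\chi_l$ implies $\min\{1,s_i/t_l\}\le\chi_l(|z_i|)$. Hence the total duration of all the moves exceeds $t_l$ with probability at most
$$\sum_i\mathbb E\chi_l(|z_i|)+\frac C{\sqrt{t_l}}\Big(|x|+\sum_i\mathbb E\Psi(|z_i|)\Big)\lesssim2^{-l}.$$
The total duration is therefore finite, and $(X,Z)$ then vanishes by continuity. Since $\varphi>2^{-l-1}$ on $[t_l,t_{l+1})$, the tail is $O(\varphi)$. □

**5. Lower bounds.** Throughout this section $T<\infty$ almost surely. We use the filtration generated by $(A,B)$. Conditional on the past at a stopping time, the future is again a co-adapted coupling, so Lemmas 9 and 11 below may be applied conditionally.

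Write $\|\xi\|_\gamma=(\mathbb E|\xi|^\gamma)^{1/\gamma}$. The BDG inequalities hold for continuous local martingales at every positive exponent [13, IV.4.1]. We also need Lenglart's inequality [13, IV.4.7]. In the form required, it says that a nonnegative continuous submartingale $D$ from $0$, with compensator $L$, satisfies $\|D^*\|_\gamma\lesssim\|L_\infty\|_\gamma$ for $0<\gamma<1$.

The first lemma shows that a direction of rank at least two forces a trade-off between cost and time.

LEMMA 9. *If $0<\gamma<1$ and $\|\sqrt T\|_\gamma<\infty$, then*
$$s_h(x)^2\lesssim\|L^h_\infty\|_\gamma\,\|\sqrt T\|_\gamma,$$
*with a constant depending only on $\omega$ and $\gamma$.*

PROOF. Pass to the quotient system, which vanishes from time $T$ on, and drop the index $h$. We may suppose that $s(x)>0$. Put $q=\|\sqrt{Q_\infty}\|_{\gamma/2}$. By (4),
$$\|X^*\|_\gamma\lesssim\|\sqrt T\|_\gamma,\qquad |x|^2\le\|X^*\|_\gamma^2\lesssim q.\tag{17}$$
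Also $q<\infty$, because $\sqrt{Q_\infty}\le X^*\sqrt T$.

Let $e=x/|x|$. The singular value decomposition provides a linear map $\pi$ into $\mathbb R^2$, of norm $1/s(e)$, such that $\pi\omega_e$ has orthonormal rows. Thus
$$M=\pi z+\int|X|\,\pi\omega_e(dB)$$
is a planar Brownian motion run with clock $Q$. Every positive power of the modulus is subharmonic in the plane. So $|M|^{\gamma/4}$ is a submartingale, bounded in $L^2$ by BDG. The BDG and Doob inequalities give
$$q\lesssim\|M^*\|_{\gamma/2}\lesssim\|M_T\|_{\gamma/2}.\tag{18}$$

Since $Z_T=0$, (1) gives $M_T=-\pi(I_1+I_2+I_3)$, where
$$I_1=\int_0^T\omega(X-|X|e,dB),\qquad I_2=\frac12\int_0^T\omega(X,dX),\qquad I_3=\int_0^T\omega(K)\,dt.$$
The process $D=|X|-e\cdot X$ is a nonnegative submartingale from $0$ with compensator $L$, and $|X-|X|e|^2=2|X|D$. So the quadratic variation of $I_1$ is $\lesssim D^*\sqrt{TQ_\infty}$. By (2), that of $I_2$ is $\lesssim L_\infty(X^*)^3$. By (2) and the Cauchy–Schwarz inequality,
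$$|I_3|^2\lesssim L_\infty\int_0^T|X|\,dt\le L_\infty\sqrt{TQ_\infty}.$$

The BDG, Hölder and Lenglart inequalities, together with (17), now give
$$\|I_k\|_{\gamma/2}^2\lesssim\|L_\infty\|_\gamma\|\sqrt T\|_\gamma\,q\qquad(k=1,2,3).$$
By (18), $s(e)^2q\lesssim\|L_\infty\|_\gamma\|\sqrt T\|_\gamma$. Since $q\gtrsim|x|^2$, the lemma follows. □

Suppose now that $\mathbb P[T>t]\le\varphi(t)$ for $t\geq1$, with $t^\beta\varphi(t)$ nonincreasing. Use the notation (13), and put $\mu=1/(2\beta)$ and $\gamma=1/(2\mu+4)$. Then
$$\mathbb P[T>t_l]\le2^{-l},\qquad \sqrt{t_{l+1}}\le2^\mu\sqrt{t_l}.\tag{19}$$

LEMMA 10. *Let $\tau_l\le\tau_{l+1}\le\cdots$ be stopping times with $\mathbb P[\tau_j<\infty]=2^{-j}$, and let $\rho$ be any stopping time. Put $c_j=\mathbb E[L^h_{\tau_{j+1}\wedge\rho}-L^h_{\tau_j\wedge\rho}]$. Suppose that, given $\tau_l<\infty$, we have $s_h(X_{\tau_l})\ge2^la$ with probability at least $\frac12$, where $a>0$. Then*
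$$g_la^2\lesssim\sup_{j\ge l}2^{-(\mu+2)(j-l)}c_j+2^{l/\gamma}\|L^h_\infty\mathbf 1_{\rho<\infty}\|_\gamma.$$

PROOF. Let $\mathbb E_l$ denote expectation given $\tau_l<\infty$. By (19), and since $\mu\gamma<1$,
$$\mathbb E_lT^{\gamma/2}\le t_l^{\gamma/2}+\sum_{j\ge l}2^{l-j}t_{j+1}^{\gamma/2}\lesssim t_l^{\gamma/2}.$$
Apply Lemma 9 at $\tau_l$, raise it to the power $\gamma/2$, and average using the Cauchy–Schwarz inequality. This gives
$$(2^lg_la^2)^\gamma\lesssim\mathbb E_l(L^h_\infty-L^h_{\tau_l})^\gamma.$$

On $\{\rho=\infty\}$, split the cost at the times $\tau_j$. The $j$th piece vanishes outside an event of probability $2^{-j}$, so its $\gamma$th moment is at most $c_j^\gamma2^{-j(1-\gamma)}$. Hence
$$(g_la^2)^\gamma\lesssim\sum_{j\ge l}2^{-(1-\gamma)(j-l)}c_j^\gamma+2^l\,\mathbb E[(L^h_\infty)^\gamma;\rho<\infty].$$
The result follows because $(\mu+2)\gamma=\frac12<1-\gamma$. □

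For finite $h\le d$, the process $X^h$ is not identically zero. If it were, then $Z\bmod F_{h-1}$ would be constant by (1) and (2), and hence zero. This would give $(x,z)\in E_{h-1}\times F_{h-1}$, contrary to the definition of $d$.

For $R>|x^h|$, let $\rho^h(R)$ be the time at which $|X^h|$ hits $R$. Optional stopping gives
$$N^h(R):=R\,\mathbb P[\rho^h(R)<\infty]=|x^h|+\mathbb EL^h_{\rho^h(R)}.\tag{20}$$
So $N^h$ is positive and nondecreasing, while $N^h(R)/R$ is nonincreasing and tends to $0$. Both are therefore continuous. For all large $l$ there is thus a level $R^h_l$ which $|X^h|$ hits with probability exactly $2^{-l}$.

PROOF OF NECESSITY IN THEOREM 6(iii). Multiplying $\varphi$ by a constant, we may assume (19). Choose $h$ with $E_h=E_{h-1}$, so that $s_h(u)\gtrsim|u^h|$ by (5). Put $N_l=N^h(R^h_l)=2^{-l}R_l^h$. Lemma 10 with $\tau_j=\rho^h(R_j^h)$ and $\rho=\infty$ gives
$$g_lN_l^2\lesssim\sup_{j\ge l}2^{-(\mu+2)(j-l)}(N_{j+1}-N_l).\tag{21}$$
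By (4) and (19), $R^h_j\lesssim\sqrt{t_{j+2}}$. Hence $N_{j+1}\lesssim2^{\mu(j-l)}/g_l$ for $j\ge l$.

Put $\delta_{lj}=1/N_l-1/N_{j+1}$, so that
$$N_{j+1}-N_l=N_l^2(\delta_{lj}+\delta_{lj}^2N_{j+1}).$$
By (21) there is $j\ge l$ for which $y=2^{l-j}\delta_{lj}$ satisfies $g_l\lesssim y+y^2/g_l$. This forces $g_l\lesssim y$. Consequently, for large $l_0$,
$$\sum_{l\ge l_0}g_l\lesssim\sum_{i\ge0}2^{-i}\sum_{l\ge l_0}\Big(\frac1{N_l}-\frac1{N_{l+i+1}}\Big)\le\sum_{i\ge0}\frac{2^{-i}(i+1)}{N_{l_0}}<\infty.\qquad\square$$

At finite depth we need a second trade-off, which holds in directions of every rank and supplies the iterated logarithm.

LEMMA 11. *Let $|x|=1$ and $\tau=T\wedge\inf\{t:|X_t|=2\}$. Uniformly in $z$, in the coupling and in $t\ge1$,*
$$1\lesssim t^{-1/2}\,\mathbb E[\tau\wedge t]+t\,\mathbb EL_\tau.$$

PROOF. Choose a unit linear functional $\lambda$ with $|\lambda\omega_x|\gtrsim1$, and put $\zeta=\lambda Z$. By (1) and (2), before $\tau$ both the drift of $\zeta$ and its covariation with $|X|$ are $O(\sqrt\kappa)\,dt$. Also
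$$(\tfrac12|\lambda\omega_X|^2-C\kappa)\,dt\le(d\zeta)^2\le C\,dt.$$

Let $H(y)=\sqrt t\,\tanh\big((\sqrt{1+y^2}-1)/\sqrt t\big)$. Then
$$0\le H\le\sqrt t,\qquad |H'|\le1,\qquad H''\ge c\mathbf 1_{|y|\le1}-t^{-1/2},$$
and $H(y)\ge c$ for $|y|\ge\frac12$. The process $(2-|X|)H(\zeta)$ vanishes at $\tau$, so its mean at $\tau\wedge t$ is at most $2t^{-1/2}\mathbb E[\tau\wedge t]$. Itô's formula therefore yields
$$\begin{aligned}H(\zeta_0)&+\mathbb E\int_0^{\tau\wedge t}(2-|X|)\,|\lambda\omega_X|^2\mathbf 1_{|\zeta|\le1}\,ds\\ &\lesssim t^{-1/2}\mathbb E[\tau\wedge t]+\sqrt t\,\mathbb EL_\tau+\mathbb E\int_0^{\tau\wedge t}\sqrt\kappa\,ds.\end{aligned}$$

The left side is bounded below by a positive constant. This is immediate if $|\zeta_0|\ge\frac12$. Otherwise it holds because $(X,\zeta)$ has bounded coefficients, and so stays near its starting point for a fixed short time with probability at least $\frac12$. By (2), the last term on the right is at most $2(t\,\mathbb EL_\tau)^{1/2}$. The lemma follows. □

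PROOF OF THEOREM 6(ii). Put $f=f_\theta$ and $G=\ell_1/f=(\ell_1/\ell_2)^\theta$. Suppose that $\mathbb P[T>t]=o(f(t)/\sqrt t)$. We may take $\varphi=Cf(t)/\sqrt t$ and $\beta=\frac18$ above, so that $g_l\asymp1/f(2^l)$. By (4) and (20),
$$1\lesssim N^h(R)\lesssim f(R)\qquad(h\le d,\ R\text{ large}).\tag{22}$$

Fix $h<d$ and a large $R$. We apply Lemma 10 with $\tau_j=\rho^{h+1}(R^{h+1}_j)$ and $\rho=\rho^h(R)$, for those $l$ with $R^{1/8}\le2^l\le R^{1/4}$.

We have $\mathbb P[\rho<\infty]\le2^{-l-2}$ and $\mathbb E[|X^h_{\tau_l}|;\tau_l<\rho]\le N^h(R)$. So, given $\tau_l<\infty$, the bound $|X^h_{\tau_l}|\le2^{l+2}N^h(R)$ holds with probability at least $\frac12$. Also $R_l^{h+1}\gtrsim 2^l$, so that $R_l^{h+1}\ge R^{1/9}$ and
$$|X^{h+1}_{\tau_l}|=R_l^{h+1}\ge2^lN^{h+1}(R^{1/9}).$$
By (5), Lemma 10 applies with
$$a=c\,N^{h+1}(R^{1/9})^p\,N^h(R)^{1-p}.$$

By Lemma 1 and BDG, $\|L^h_\infty\|_{2\gamma}<\infty$. Hence $\mathbb E[(L^h_\infty)^\gamma;\rho<\infty]\lesssim R^{-1/3}$. The last term in Lemma 10 is thus bounded by a negative power of $R$. By (22), it is negligible beside $g_la^2$.

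There are $\asymp\log R$ values of $l$, and $\sum_jc_j\le N^h(R)$. Summing over $l$ gives $G(R)a^2\lesssim N^h(R)$, that is,
$$\big(G(R)N^h(R)\big)^{2p-1}\gtrsim\big(G(R)N^{h+1}(R^{1/9})\big)^{2p}.$$
Now $N^d\gtrsim1$ and $G(R^{1/9})\asymp G(R)$. Descending induction gives $GN^0\gtrsim G^{1/\theta}=\ell_1/\ell_2$. Writing $N=N^0$, we have shown that
$$N(R)\gtrsim f(R)/\ell_2(R).\tag{23}$$

Next let $|x|<R\le\sqrt t$. Apply Lemma 11, rescaled by $R$, at time $\rho^0(R)$ on the event $\{\rho^0(R)\le t\}$. By (20),
$$N(R)-R\,\mathbb P[T>t]\lesssim\frac{\mathbb E|\mathcal I_R|}{\sqrt t}+\frac t{R^2}\big(N(2R)-N(R)\big),$$
where $\mathcal I_R=[\rho^0(R),\rho^0(2R))\cap[0,T\wedge2t]$. These intervals are disjoint for distinct dyadic $R$. Take $t=4^j$ and sum over $R=2^{j-i},\dots,2^j$. By assumption, $\sqrt t\,\mathbb P[T>t]$ and $t^{-1/2}\mathbb E[T\wedge2t]$ are both $o(f(t))$. Hence
$$i\,N(2^{j-i})\lesssim o(f(2^j))+4^i\big(N(2^{j+1})-N(2^{j-i})\big).\tag{24}$$

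For large $k$ put $i=\lfloor\frac14\log_2k\rfloor$. The range $[2^k,2^{2k}]$ contains $\lfloor k/(i+1)\rfloor$ consecutive windows $[2^{j-i},2^{j+1}]$. By (22), $N$ grows over this range by a factor $O(k)$. In some window it therefore grows by a factor at most $1+k^{-1/2}$.

For that window the last term of (24) is at most $N(2^{j-i})$, and can be absorbed on the left. Thus $N(2^k)\log k=o(f(2^k))$, contradicting (23). □

**6. Complements and conclusion.** One might expect the rate in Theorem 6(i) to be optimal for every form. This is false, because a direction can be very close to having rank one without lying in $E_0$.

PROPOSITION 12. *For each integer $p\ge4$ there are a form satisfying (5), and starting points of depth $1$, for which some co-adapted coupling has*
$$\mathbb P[T>t]=O\big(\ell_1(t)^{1/p}\ell_2(t)^2/\sqrt t\big).$$

PROOF. *The form.* Take distinct reals $\alpha_1,\dots,\alpha_p$. For small $c_0\ne0$ there are reals $\alpha_i'$ with $\prod(a+\alpha_i)+c_0=\prod(a+\alpha'_i)$ for all $a$. Let $\mathcal M$ be the space of $p\times p$ matrices such that, for some $a$ and $b$,
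$$M_{ii}=a+\alpha_ib,\qquad M_{i,i+1}=a+\alpha'_ib\qquad(\text{indices modulo }p).$$
All other entries are free. Then
$$\prod_iM_{i,i+1}-\prod_iM_{ii}=c_0b^p.\tag{25}$$
On $\mathcal M\oplus\mathbb R^p$ define $\omega((M,y),(M',y'))=My'-M'y$.

The left side of (25) vanishes on matrices of rank at most one, so $s_0(M,y)|M|^{p-1}\gtrsim|b|^p$. Every column has at least two free entries, so $s_0(M,y)\gtrsim|y|$. The subspace $\{b=0,y=0\}$ is spanned by rank-one matrices, namely the all-ones matrix and the free matrix units. It therefore equals $E_0$, and $F_0=\mathbb R^p$. So (5) holds, and any $x$ with $b\neq0$ has depth $1$.

Take $b=1$ and $a$ large. Changing $M_{p1}$ by $O(a^{1-p})$ makes the two products in (25) equal. The $2p$ prescribed entries can then be written as $u_iv_j$, with $u_i\asymp a$ and $v_j\asymp1$, by solving successively around the cycle. Use $u_iv_j$ for the free entries as well. Taking $a\asymp2^{j/p}$, we obtain matrices $M^{(j)}\in\mathcal M$, for $j\geq0$, with $b=1$ and $|M^{(j)}|\asymp2^{j/p}$. Moreover $M^{(j)}/|M^{(j)}|$ is within $O(2^{-j})$ of a matrix of rank one.

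*Superposition.* Couple the last $p$ coordinates $B'$ synchronously, so that $X=(M,0)$ and $dZ=M\,dB'$. Any continuous martingale $M$ in $\mathcal M$ which is orthogonal to $B'$ and has $\Lambda\le4I$ can be realized with $K=0$. To do so, take $Y$ orthogonal to $X$ with covariance $(I-\Lambda/4)\,dt$.

The system is linear. So solutions driven by the same $B'$ and by independent noises $W$ can be run simultaneously and added, with weights whose squares sum to at most $1$.

*The coupling.* Start from $x=(\frac12M^{(0)},0)$ and $z=0$. A main solution, of weight $\frac12$, runs the cycles of Proposition 5 with $x_1=1$. For $2^j\le i<2^{j+1}$, cycle $i$ is run along $M^{(j)}$ from $x_iM^{(j)}$, with $\zeta$ defined by the nearby rank-one matrix. By scaling, $(x_i)$ is the chain of Proposition 5, and cycle $i$ lasts $O(i^{2/p}T_i)$.

At the start of cycle $2^j$, for $j\ge1$, the change of direction leaves over $\frac12x_{2^j}(M^{(j-1)}-M^{(j)})\in E_0$. Expand this in the rank-one matrices above. Remove each term simultaneously by Proposition 5, with weight $c/j$. These removals have no net effect on $Z$. The sum of all the solutions converges locally uniformly in probability, by (8) and square summability of the weights.

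Split the cycles at $i=C\log R$. By (8), the later cycles and their removals contribute $O(1/R)$ to the tail at time $R^2$. The earlier cycles contribute $O(\ell_1^{1/p}\ell_2/R)$ by Proposition 5. Their removals contribute at most a multiple of
$$\frac{\ell_2(R)}R\sum_{2^j\le C\log R}j\,2^{j/p}\lesssim\frac{\ell_1(R)^{1/p}\ell_2(R)^2}R.$$
So everything finishes at a time whose square root lies in $\mathcal T(\ell_1^{1/p}\ell_2^2)$.

At that time $X=0$, and $Z$ is the terminal value of a martingale with quadratic variation $\lesssim\sum_ii^{4/p-2}Q^{(i)}$. By (7), $\mathbb E(Q^{(i)})^{3/8}\le C^i$. Hence, for small $c$, the terms with $i<c\log R$ contribute $O(R^{-5/4})$ in (3). The other terms sum to at most $(c\log R)^{4/p-2}\sum_iQ^{(i)}$. Proposition 5 now gives $|Z|^{1/2}\in\mathcal T(\ell_1^{1/p-1/2})$. Lemma 8(a), with $h=0$ and $\varepsilon=\ell_1^{-1/2}$, completes the coupling. □

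Theorem 6 divides all step-two problems with a nontrivial area component into three regimes. Depth zero costs exactly an iterated logarithm. Finite positive depth costs a power of the logarithm strictly between $0$ and $1$. Infinite depth is governed by the integral test.

In the middle regime the power has been determined only for regular forms. For the forms of Proposition 12 it lies between $1/(2p)$ and $1/p$, so it is not a function of depth alone. The following question is left open:

> For an irregular form and starting points of finite positive depth, which algebraic invariant gives the optimal power of $\log t$?
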